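\documentclass[aps,pra,reprint,a4paper,floatfix]{revtex4-2}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Exclusivity principle, finite fields, and extremal boxes that never activate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exclusivity principle (E-principle) bounds by $1$ the total probability of any family of pairwise exclusive events. A box that obeys it may cease to do so when independent copies are combined, an effect known as activation. Choudhary and Barbosa showed that for each $k$ there is an extremal contextual box that $k$ copies fail to activate, namely the $n$-cycle PR box with $n\geq 2^k+2$. We show that a single extremal contextual box can resist every number of copies. Our boxes come from idempotent matrices over finite fields, and the smallest has $28$ dichotomic measurements. Such boxes can be arbitrarily far from the quantum set. We then show that they are minimal in several respects: activation always occurs in cycle scenarios with any number of outcomes, for dichotomic measurements performed in pairs, and for boxes with two possible events per context. Finally, we prove that two copies activate every nonlocal extremal box of a bipartite Bell scenario in which some party has only two settings or only two outcomes. This establishes a conjecture of Zambrini Cruzeiro et al.\ for all those scenarios.
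\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}

The E-principle~\cite{cabello}, called local orthogonality in Bell scenarios~\cite{fritz}, is one of the main candidates for explaining the limits of quantum correlations. A basic test for any such candidate is whether it rules out the contextual vertices of the no-disturbance polytope, since quantum theory realizes none of them~\cite{ramanathan}. The E-principle often needs several copies of a box to do so, and the question is how many.

Two copies suffice in the $(2,m,2)$ and $(2,2,d)$ Bell scenarios~\cite{fritz,sainz}. Zambrini Cruzeiro et al.~\cite{zambrini} recently confirmed by computer that they suffice for all the nonlocal vertices they found in further small scenarios. They conjectured the same for every bipartite Bell scenario.

Choudhary and Barbosa~\cite{cb} showed that contextuality scenarios are different. Using Ramsey theory, they proved that three copies do not activate the $n$-cycle PR box for $n\geq6$, and that $k$ copies do not for $n\geq2^k+2$. Their problem amounts to zero-error coding for complements of odd cycles. There, Lov\'asz's bound~\cite{lovasz} lowers the threshold to $2^{k/2}$ times a polynomial in $k$; see also Janzer and Yip~\cite{jy}. In all these results the box has to change with $k$. For cycles this is unavoidable. The codes of Bohman and Holzman~\cite{bh}, improved by Day and Johnson~\cite{dj} and Zhu~\cite{zhu}, translate into an activation of each $n$-cycle PR box, as conjectured in Ref.~\cite{cb}.

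It remained possible, then, that enough copies expose every extremal contextual box. The closest negative result we know is due to Ac\'in et al.~\cite{afls}. They used Haemers' rank bound~\cite{haemers} to obtain post-quantum models on hypergraphs that satisfy the E-principle for all numbers of copies. To our knowledge, no extremal box with this property was known.

\subsection{Contributions}

Our main result removes the dependence on $k$ from the non-activation theorem of Ref.~\cite{cb}. The other results delimit where this can happen.
\begin{itemize}
\item We construct extremal contextual boxes that satisfy the E-principle with \emph{any} number of copies (Theorem~\ref{thm:main}).
\item For each $\varepsilon>0$ there is such a box whose possible events receive average total probability below $\varepsilon$ from every quantum correlation (Theorem~\ref{thm:far}).
\item With enough copies, the E-principle forces perfect correlation to be transitive (Theorem~\ref{thm:trans}). This excludes examples in the simplest scenarios (Corollary~\ref{cor:finite}).
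\item A new seven-term inequality proves the conjecture of Ref.~\cite{zambrini} whenever one party has two settings or two outcomes, all other parameters being arbitrary (Theorem~\ref{thm:bell}).
\end{itemize}

We rely on three earlier ideas. Proposition~\ref{prop:rank} is Haemers' argument in its fractional form~\cite{haemers,bukh}. The idempotents we use form the orthomodular posets of decompositions studied by Harding~\cite{harding}. States on finite examples were considered by Hannan and Harding~\cite{hh}, and we claim no priority for the uniqueness statement in Lemma~\ref{lem:gleason}. The recursion in Theorem~\ref{thm:trans} is that of Refs.~\cite{dj,zhu}, which we apply to non-uniform weights.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:rank} gives a criterion that rules out activation, and Section~\ref{sec:frames} defines our boxes. Section~\ref{sec:high} summarizes the results, which are stated in full and proved in Section~\ref{sec:proofs}. Section~\ref{sec:disc} discusses what remains open.

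\section{Preliminaries}\label{sec:prelim}

\subsection{Measurement scenarios and boxes}

We use the setting of Ref.~\cite{cb}. A \emph{scenario} consists of finitely many measurements, each with finitely many outcomes, and a compatibility graph. By a \emph{context} we mean a maximal clique of this graph, and by an \emph{event} a joint outcome of a context. A bipartite Bell scenario is one whose compatibility graph is complete bipartite.

A real weighting of the events is \emph{non-disturbing} if all contexts have the same total weight and any two induce the same marginal on their intersection. A \emph{box} is a non-negative, non-disturbing weighting of total weight $1$. Its events of positive weight are called \emph{possible}. A box is \emph{contextual} (in a Bell scenario, \emph{nonlocal}) if it is not a mixture of deterministic boxes.

The boxes form a polytope, whose vertices are the \emph{extremal} boxes. An extremal box is contextual unless it is deterministic. We repeatedly use the following standard criterion.
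\begin{quote}
(V) A box $p$ is extremal if and only if every non-disturbing real weighting supported on its possible events is a multiple of $p$.
\end{quote}
Indeed, if such a weighting $w$ has total weight $m$, then $p\pm\varepsilon(w-mp)$ are boxes for small $\varepsilon$. Conversely, each term of a convex decomposition of $p$ is such a weighting.

\subsection{The exclusivity principle and its activation}

Two events are \emph{exclusive} if they disagree on a shared measurement. The \emph{exclusivity graph} of a box joins its exclusive possible events. An event of $k$ independent copies is a $k$-tuple of events, with the product probability. Two tuples are exclusive if they are so in some coordinate. The E-principle requires pairwise exclusive tuples to have total probability at most $1$.

The \emph{activation number} $\kappa(p)$ is the least $k$ for which $k$ copies of $p$ violate the E-principle, and is $\infty$ if there is no such $k$.

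It is convenient to use \emph{coarse events}, meaning sets of possible events of one context. Two of them are exclusive if every member of one is exclusive to every member of the other. A pairwise exclusive family of tuples of coarse events expands into a pairwise exclusive family of ordinary tuples with the same total probability. A \emph{bit} of a measurement is a $\{0,1\}$-valued function of its outcome.

\section{Ruling out activation by ranks}\label{sec:rank}

Let $\F$ be a field. Two idempotent matrices $P,Q$ over $\F$ are \emph{orthogonal} if $PQ=QP=0$. The images of pairwise orthogonal idempotents form a direct sum, so the rank of their sum is the sum of their ranks.

A \emph{rank model} of dimension $d$ assigns a $d\times d$ idempotent $\Pi^M_o$ to each outcome $o$ of each measurement $M$. For fixed $M$ these must be pairwise orthogonal and sum to the identity. Those of compatible measurements must commute. For an event $e$, let $\Pi_e$ be the product of the idempotents of its outcomes.

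\begin{proposition}\label{prop:rank}
For any rank model, $p(e)=\rk(\Pi_e)/d$ defines a box with $\kappa(p)=\infty$.
\end{proposition}

\begin{proof}
Each $\Pi_e$ is idempotent. Suppose $e$ and $e'$ assign outcomes $o\neq o'$ to $M$. Then
\[
\Pi_e\Pi_{e'}=\Pi_e\Pi^M_o\Pi^M_{o'}\Pi_{e'}=0,
\]
and likewise in the other order. Within a context, summing $\Pi_e$ over the outcomes of some measurements simply removes their factors. Additivity of rank therefore shows that $p$ is normalized and non-disturbing.

To a tuple $(e_1,\dots,e_k)$ attach $\Pi_{e_1}\otimes\dots\otimes\Pi_{e_k}$. This is an idempotent of size $d^k$ and rank $d^kp(e_1)\cdots p(e_k)$. Exclusive tuples receive orthogonal idempotents, so in a pairwise exclusive family these ranks sum to at most $d^k$.
\end{proof}

\section{Frame scenarios}\label{sec:frames}

\subsection{The scenarios}

Fix a \emph{finite} field $\F$ and $d\geq3$. A rank-one idempotent on $\F^d$ is determined by its image, a line, and its kernel, a complementary hyperplane. A \emph{frame} is a set of $d$ pairwise orthogonal rank-one idempotents, that is, the set of coordinate projections of a basis. Every set of pairwise orthogonal rank-one idempotents extends to a frame. We define two scenarios.
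\begin{enumerate}
\item The \emph{dichotomic frame scenario} has a $\{0,1\}$-valued measurement $A_P$ for each rank-one idempotent $P$. Two measurements are compatible when their idempotents are orthogonal, so the contexts are the frames.
\item The \emph{bipartite frame scenario} has the same measurements $A_P$ and, for each frame $C$, a measurement $B_C$ with outcome set $C$. The only compatible pairs are $\{A_P,B_C\}$ with $P\in C$.
\end{enumerate}

For $\F=\F_2$ and $d=3$ there are $7\cdot4=28$ rank-one idempotents and $168/3!=28$ frames, and each idempotent lies in three frames. The first scenario then has $28$ dichotomic measurements and contexts of size three. The second has $28$ dichotomic and $28$ trichotomic measurements, and its compatibility graph has degree three.

\subsection{The frame boxes}

In the first scenario, the \emph{frame box} returns $1$ for exactly one measurement of the context, chosen uniformly. In the second, $B_C$ is uniformly distributed, and $A_P=1$ exactly when $B_C=P$. In both cases each context has $d$ possible events, each of probability $1/d$.

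\section{Result highlights}\label{sec:high}

Table~\ref{tab:results} collects the results, which we describe by number of copies.

\begin{table}[b]
\begin{tabular}{|l|c|}
\hline
Extremal contextual boxes & $\kappa$\\
\hline
Bipartite Bell, a party with two outcomes & $2$\\
Bipartite Bell, a party with two settings & $2$\\
\hline
Cycle scenarios, any number of outcomes & finite\\
Two outcomes, contexts of size two & finite\\
At most two possible events per context & finite\\
\hline
Frame boxes and their powers & $\infty$\\
\hline
\end{tabular}
\caption{Activation numbers established in this work.}
\label{tab:results}
\end{table}

\subsection{Arbitrarily many copies}

Frame boxes have a rank model, so they never activate. They are nevertheless extremal (Theorem~\ref{thm:main}). The reason is an analogue of Gleason's theorem: over a finite field, the uniform assignment is the only one that is normalized on all frames. Taking powers preserves both properties and moves the box away from the quantum set (Theorem~\ref{thm:far}).

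\subsection{Finitely many copies}

Corollary~\ref{cor:finite} shows that the smallest frame boxes lie at the boundary of the phenomenon. They have three possible events per context, and two would force activation. The dichotomic one has contexts of size three and the bipartite one has three-outcome measurements, and neither three can be lowered to two. The bipartite one has a compatibility graph of degree three, whereas on a cycle activation always occurs.

\subsection{Two copies}

The bipartite frame scenario is a Bell scenario with a dichotomic party, from which some pairs of settings have been removed. Theorem~\ref{thm:bell} shows that the removal is essential. Once all pairs are available, two copies activate every nonlocal extremal box.

\section{Proofs}\label{sec:proofs}

\subsection{Extremal boxes that never activate}

\begin{lemma}\label{lem:gleason}
Let $\F$ be finite and $d\geq3$. A real function $g$ on the rank-one idempotents of $\F^d$ that has the same sum on every frame is constant.
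\end{lemma}

\begin{proof}
Write $g(u,K)$ for the value at the idempotent with image $\langle u\rangle$ and kernel $K$. Fix a hyperplane $K$, a coset $U\neq K$ of $K$, and a non-zero $w\in K$. Let $Z$ be a complement of $\langle w\rangle$ in $K$, with basis $z_3,\dots,z_d$.

For $u\in U$, the frames of the bases $(u,w,z_3,\dots,z_d)$ and $(u+w,w,z_3,\dots,z_d)$ share their last $d-2$ idempotents. Comparing their sums gives
\begin{multline}\label{eq:exchange}
g(u+w,K)-g(u,K)\\
=g(w,\langle u\rangle+Z)-g(w,\langle u+w\rangle+Z).
\end{multline}
Call the left side $h(u)$. It does not depend on $Z$, and the right side shows that $h(u+z)=h(u)$ for $z\in Z$.

Every vector of $K\setminus\langle w\rangle$ lies in some complement $Z$. These vectors generate the additive group of $K$, because $\langle w\rangle$ is a proper subgroup when $d\geq3$. Hence $h$ is constant on $U$. Since $u\mapsto u+w$ permutes the finite set $U$, the values of $h$ sum to zero. Thus $h=0$.

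This holds for every $w$, and every line outside $K$ meets $U$. So $g(u,K)$ depends only on $K$. Equation~\eqref{eq:exchange} now says that $g$ takes the same value on the kernels $\langle u\rangle+Z$ and $\langle u+w\rangle+Z$. Any two distinct hyperplanes have this form, with $Z$ their intersection and $K=\langle w\rangle+Z$. Therefore $g$ is constant.
\end{proof}

\begin{theorem}\label{thm:main}
For every finite field and every $d\geq3$, both frame boxes are extremal and contextual, and they satisfy the E-principle with any number of copies.
\end{theorem}

\begin{proof}
Assign $P$ and $I-P$ to the outcomes $1$ and $0$ of $A_P$. Assign $Q$ to the outcome $Q$ of $B_C$. In either scenario this is a rank model. Each possible event of the frame box $p$ is labelled by a member $Q$ of a frame and has $\Pi_e=Q$, while all other events have $\Pi_e=0$. So the model yields $p$, and $\kappa(p)=\infty$ by Proposition~\ref{prop:rank}.

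Now let $w$ be a non-disturbing weighting supported on the possible events of $p$. Let $g(Q)$ be its marginal weight for $A_Q=1$. We claim that every possible event labelled $Q$ has weight $g(Q)$.

In the dichotomic scenario, such an event is the only possible one in its context with $A_Q=1$. In the bipartite scenario, it is the only possible one in its context with $B_C=Q$. Its weight is thus the marginal weight of $B_C=Q$, and the context $\{A_Q,B_C\}$ shows that this equals $g(Q)$.

The sum of $g$ over any frame is therefore the total weight of $w$. By Lemma~\ref{lem:gleason}, $g$ is constant, so $w$ is a multiple of $p$. Hence $p$ is extremal by (V). It is not deterministic, so it is contextual.
\end{proof}

\subsection{Distance from the quantum set}

For boxes $p,q$ on the same scenario, let $s(q,p)$ be the probability that $q$ produces an event possible for $p$, the context being chosen uniformly. Thus $s(p,p)=1$.

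\begin{theorem}\label{thm:far}
Let $p$ be a frame box. For each $r$, the product $p^{\otimes r}$ is an extremal contextual box with $\kappa=\infty$. There is $\gamma<1$, independent of $r$, such that every quantum box $q$ has $s(q,p^{\otimes r})\leq\gamma^r$.
\end{theorem}

\begin{proof}
In the product scenario, measurements from different factors are compatible. Copies of $p^{\otimes r}$ are copies of $p$, so $\kappa=\infty$.

A product of extremal boxes $p,p'$ is extremal. To see this, let $w$ be non-disturbing and supported on the possible events of $p\otimes p'$. For each event $e'$ of the second factor, (V) gives $w(\cdot,e')=m(e')p$. The weighting $m$ is a marginal of $w$, so (V) makes it a multiple of $p'$.

Let $G$ be the exclusivity graph of $p$, and let $N$ be the number of contexts. The Lov\'asz number is
\[
\vartheta(G)=\max\sum_e\langle v_e,\psi\rangle^2,
\]
taken over real unit vectors $\psi,v_e$ with $v_e\perp v_{e'}$ on the edges of $G$. It bounds the total probability that a quantum box gives to the nodes of $G$~\cite{csw}, and it is multiplicative under strong products~\cite{lovasz}. The exclusivity graph of $p^{\otimes r}$ contains the $r$th strong power of $G$ as a spanning subgraph, and adding edges cannot increase $\vartheta$. So the bound holds with $\gamma=\vartheta(G)/N$.

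It remains to see that $\vartheta(G)<N$. This is essentially the result of Ref.~\cite{ramanathan}, and we include a proof. Take optimal vectors and put $\psi_e=\langle v_e,\psi\rangle v_e$. By Bessel's inequality each context contributes at most $1$. If $\vartheta(G)=N$, then the $\psi_e$ of each context sum to $\psi$.

Given two contexts and a joint outcome $o$ of their intersection, let $\phi_o$ and $\phi'_o$ be the respective sums of the $\psi_e$ consistent with $o$. Vectors attached to different $o$ are orthogonal, so
\[
\langle\phi_o,\phi'_o\rangle=\langle\phi_o,\psi\rangle=\|\phi_o\|^2 .
\]
By symmetry this also equals $\|\phi'_o\|^2$, and hence $\phi_o=\phi'_o$. Each coordinate of $e\mapsto\psi_e$ is thus non-disturbing, and (V) gives $\psi_e=p(e)\psi$. This is impossible, since the $\psi_e$ of a context are orthogonal.
\end{proof}

\subsection{Activation by finitely many copies}

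\begin{theorem}\label{thm:trans}
Let $p$ be any box, and let $M_0,\dots,M_{n-1}$, with $n\geq3$, form a cycle in the compatibility graph. Let $c_j$ be a bit of $M_j$. Suppose that $c_j=c_{j+1}$ with certainty for $0\leq j\leq n-2$, and that
\[
\eta=p(c_{n-1}=0,\ c_0=1)>0 .
\]
Then $\kappa(p)\leq2^{\lfloor n/2\rfloor-1}$.
\end{theorem}

\begin{proof}
Fix a context containing each edge of the cycle. For $0\leq t\leq n-2$, let $E(t,a)$ be the coarse event $c_t=c_{t+1}=a$. Its probability $\pi_a$ does not depend on $t$, and $\pi_0+\pi_1=1$. The events $E(t,0)$ and $E(t',1)$ are exclusive when $|t-t'|\leq1$. The event $H$ that defines $\eta$ is exclusive to $E(0,0)$ and to $E(n-2,1)$.

Following Zhu~\cite{zhu}, call a list $(L_1,\dots,L_k)$ \emph{good} if there are maps $t_i\colon\{0,1\}^k\to\{0,\dots,L_i\}$ such that:
\begin{enumerate}
\item[(i)] for $a\neq a'$, some $i$ has $a_i\neq a'_i$ and $|t_i(a)-t_i(a')|\leq1$;
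\item[(ii)] for each $a$, some $i$ has $(t_i(a),a_i)\in\{(0,0),(L_i,1)\}$.
\end{enumerate}
Suppose the list with $k$ entries equal to $n-2$ is good. Then the $2^k$ tuples $(E(t_i(a),a_i))_i$ and the tuple $(H,\dots,H)$ are pairwise exclusive. Their total probability is $(\pi_0+\pi_1)^k+\eta^k>1$.

The list $(1)$ is good, with $t_1(a)=a$. An entry of a good list can be lowered by truncating the corresponding map. We claim that an entry $L$ can also be replaced by the two entries $L+2$ and $2L+1$.

Append a bit $b$ to $a$. Replace the position $t$ in the chosen coordinate by $t+2(1-b)$, and give the new coordinate the position $2t+b$.

For (i), only pairs with $b=0$ and $b'=1$ need checking. If $a=a'$, the new coordinate serves. Otherwise we may assume that the chosen coordinate served before, so that $|t-t'|\leq1$. The two differences in position are now $t-t'+2$ and $2(t-t')-1$. The first is $1$ if $t-t'=-1$, and the second is $\pm1$ in the other cases.

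For (ii), the old pair $(0,0)$ yields $(0,0)$ in the chosen coordinate if $b=1$, and in the new one if $b=0$. The old pair $(L,1)$ yields $(L+2,1)$ in the chosen coordinate if $b=0$, and $(2L+1,1)$ in the new one if $b=1$. This proves the claim.

Replacing every entry $j$ times over gives a good list of $2^j$ entries, all at least $2j+1$. Take $j=\lfloor n/2\rfloor-1$ and lower the entries to $n-2$.
\end{proof}

With $L=2m-1$, the replacement is Zhu's rule $m\mapsto(m+1,2m)$. He shows that applying it always to the smallest entry brings all entries to at least $m$ in a list of length $\exp(O(\log^2m))$~\cite{zhu}. Hence also $\kappa(p)\leq\exp(O(\log^2n))$. For the PR boxes with $n=6,7$, Theorem~\ref{thm:trans} and Ref.~\cite{cb} together give $\kappa=4$.

\begin{corollary}\label{cor:finite}
An extremal contextual box $p$ has $\kappa(p)<\infty$ in each of the following cases:
\begin{enumerate}
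\item[(a)] the compatibility graph is a cycle of length $n\geq4$;
\item[(b)] all measurements are dichotomic and all contexts have at most two measurements;
\item[(c)] each context has at most two possible events.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) We recover the description of these vertices given in Ref.~\cite{kharoof}. Regard each possible event of $\{M_j,M_{j+1}\}$ as an arc from an outcome of $M_j$ to an outcome of $M_{j+1}$. Then $p$ is a circulation, so its support contains a simple directed cycle. Say this winds $r$ times around the scenario. Giving its arcs weight $1/r$ defines a box, which equals $p$ by (V). As $p$ is contextual, $r\geq2$.

Let $o_0,\dots,o_{n-1}$ be consecutive outcomes along this cycle, and let $c_j$ indicate $M_j=o_j$. The predecessor of $o_0$ is not $o_{n-1}$, so Theorem~\ref{thm:trans} applies with $\eta=1/r$.

(b), (c) Each non-deterministic measurement has two possible outcomes, which we label $0,1$. Link two compatible non-deterministic measurements if they are perfectly correlated or perfectly anticorrelated. If some cycle of links has an odd number of anticorrelations, Theorem~\ref{thm:trans} applies after relabelling.

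Otherwise, choose a connected component of the link graph and relabel it so that all its links are equalities. Increase the marginal probability of $1$ by a small $\varepsilon$ throughout this component, and leave the other measurements' marginals fixed.

This change extends to a non-disturbing weighting on the possible events. If the non-deterministic measurements of a context are all linked to each other, we either leave it alone or move weight $\varepsilon$ between its two possible events. This covers every context in case (c). In case (b), any other context has at least three of its four events possible, so its two marginals can be varied freely. We have contradicted (V).
\end{proof}

\subsection{Activation by two copies}

\begin{lemma}\label{lem:seven}
In a bipartite Bell box, let $e,f$ be bits of Alice's measurements $A,A'$. Let $e_0,e_1$ be bits of Bob's measurements $B_0,B_1$, each equal to $e$ with certainty. Suppose that $B_0$ has a bit $g$ that equals $f$ with certainty whenever $e_0=1$. Put $u_j=p(f=1,e_j=1)$. Then two copies contain pairwise exclusive events of total probability $1+(u_0-u_1)^2$.
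\end{lemma}

\begin{proof}
Let $\pi=p(e=1)$ and $\rho=p(f=1)$. A bracket denotes the coarse event in which the listed bits are $1$, and a bar negates a bit. The symbol $*$ means that Bob measures $B_0$ and obtains any outcome. Consider the following seven pairs:
\[
\begin{array}{c|c|c|c}
 & \text{copy 1} & \text{copy 2} & \text{probability}\\ \hline
1 & [f,e_1] & [f,e_1] & u_1^2\\
2 & [f,e_0] & [\bar f,e_1] & u_0(\pi-u_1)\\
3 & [\bar f,e_1] & [e,e_0g] & (\pi-u_1)u_0\\
4 & [\bar f,e_0] & [e,e_0\bar g] & (\pi-u_0)^2\\
5 & [e,e_0] & [\bar e,\bar e_1] & \pi(1-\pi)\\
6 & [\bar e,\bar e_1] & [f,*] & (1-\pi)\rho\\
7 & [\bar e,\bar e_0] & [\bar f,*] & (1-\pi)(1-\rho)
\end{array}
\]
The next array lists, for each of the $21$ pairs of rows, a measurement on which they disagree:
\[
\begin{array}{c|c|c}
 & \text{copy 1} & \text{copy 2}\\ \hline
A & 56,\ 57 & 35,\ 45\\
A' & 13,\ 14,\ 23,\ 24 & 12,\ 17,\ 26,\ 67\\
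B_0 & 27,\ 47 & 34,\ 37,\ 46\\
B_1 & 16,\ 36 & 15,\ 25
\end{array}
\]
The pairs $37$ and $46$ use the hypothesis on $g$. An outcome of $B_0$ with $e_0g=1$ never occurs together with $f=0$, and one with $e_0\bar g=1$ never occurs together with $f=1$. The remaining pairs are immediate.

The first four probabilities sum to $\pi^2+(u_0-u_1)^2$, and the last three sum to $1-\pi^2$.
\end{proof}

For the PR box, $|u_0-u_1|=1/2$ and we recover the known value $5/4$.

\begin{theorem}\label{thm:bell}
Consider a bipartite Bell scenario in which some party has only dichotomic measurements, or some party has only two measurements. Every nonlocal extremal box $p$ of this scenario has $\kappa(p)=2$.
\end{theorem}

\begin{proof}
One copy never suffices~\cite{fritz}. Suppose, for a contradiction, that two copies satisfy the E-principle. Name the parties so that either Alice's measurements $A_x$ are dichotomic or Bob has two measurements $B_y$. Discard outcomes of probability zero.

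Let $T_{xy}$ be the bipartite graph on the outcomes of $A_x$ and $B_y$ whose edges are the possible events. It is a forest, because alternating weights $\pm1$ around a cycle would have zero marginals and contradict (V).

\emph{Step 1.} Let $e$ be a bit of $A_x$ that agrees with certainty with bits $e_y$ of $B_y$ and $e_{y'}$ of $B_{y'}$. Fix any measurement $A_z$. For a set $F$ of its outcomes put
\[
\delta(F)=p(A_z\in F,\,e_y=1)-p(A_z\in F,\,e_{y'}=1).
\]
We claim that $\delta=0$.

Root each component of $T_{zy}$ at one of Bob's outcomes. For an outcome $c$ of $A_z$, let $b$ be its parent, and let $F_c$ be the set of Alice's outcomes in the subtree rooted at $c$. Each outcome of $B_y$ other than $b$ has either all or none of its neighbours in $F_c$. It therefore determines the indicator bit $f$ of $F_c$.

Negating $e$, $e_y$ and $e_{y'}$ only changes the sign of $\delta$, so we may assume $e_y(b)=0$. Lemma~\ref{lem:seven} then applies with $B_0=B_y$ and $B_1=B_{y'}$, and gives $\delta(F_c)=0$. Now $F_c$ is the disjoint union of $\{c\}$ and the sets $F_{c'}$ for the grandchildren $c'$ of $c$. Hence $\delta(\{c\})=0$ for all $c$, as claimed.

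\emph{Step 2.} As $p$ is nonlocal, some $A_z$ has an outcome $c$ whose probability $m$ satisfies $0<m<1$. Define
\[
\beta_y(b)=p(A_z=c,\,B_y=b).
\]
Let $W_{xy}$ be the space of real functions on the outcomes of $A_x$ that are constant on each component of $T_{xy}$. Define a linear functional $\ell_{xy}$ on $W_{xy}$ by sending the indicator of Alice's side of a component to the $\beta_y$-weight of Bob's side.

The space $W_{xy}\cap W_{xy'}$ contains the indicators of the level sets of its members, so it is spanned by bits. Each such bit agrees with certainty with a bit of $B_y$ and with a bit of $B_{y'}$. By Step~1, $\ell_{xy}$ and $\ell_{xy'}$ coincide on this intersection.

For fixed $x$, the functionals $\ell_{xy}$ therefore have a common linear extension to all functions. If Bob has two measurements, there are only two subspaces to consider. If $A_x$ is dichotomic, each $W_{xy}$ consists either of the constants or of all functions, so the subspaces are nested.

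Represent the extension by a real weighting $\alpha_x$ of the outcomes of $A_x$. For $x=z$ we choose the weighting that puts $m$ on $c$ and $0$ elsewhere. This extends every $\ell_{zy}$, because $\beta_y$ has total weight $m$ and is supported on the component containing $c$.

\emph{Step 3.} By construction, $\alpha_x$ and $\beta_y$ give equal weight to the two sides of each component of $T_{xy}$. Removing leaves one at a time then produces a real weighting of the edges of $T_{xy}$ with marginals $\alpha_x$ and $\beta_y$.

Together these form a non-disturbing weighting $w$ of total weight $m$, supported on the possible events of $p$. By (V), $w=mp$. The marginal weight of $A_z=c$ then gives $m=m^2$, a contradiction.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Conclusion}

Reference~\cite{cb} showed that no fixed number of copies exposes all extremal contextual boxes. We have shown that unlimited copies do not either, even for boxes whose support quantum theory almost never reaches. Two facts combine to give this. Matrix rank is additive and multiplicative over any field, which enforces the E-principle on all copies. Finiteness of the field leaves only one normalized assignment, which makes the box extremal. Any derivation of the quantum set from the E-principle must therefore use more than copies of the box under test, already at the vertices of the no-disturbance polytope.

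\subsection{Outlook}

We have not narrowed the gap between the known bounds on the activation number of the $n$-cycle PR boxes themselves. We also do not know whether fewer than $28$ dichotomic measurements can support an extremal contextual box that never activates.

The conjecture of Ref.~\cite{zambrini} remains open when both parties have at least three settings and at least three outcomes. Our proof uses its hypothesis only to extend the functionals $\ell_{xy}$ in Step~2. A counterexample would thus need a linear relation among three or more of the spaces $W_{xy}$ that does not follow from their pairwise intersections. Whether the E-principle can detect such relations, with two copies or with more, is the natural next question.

\end{document}
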